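\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Singular Masas with Prescribed Puk\'anszky Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mukherjee's theorem that, for every $S\subseteq\N$, the factors $L(\F_k*\Gamma)$ contain uncountably many pairwise non conjugate singular masas with Puk\'anszky invariant $S\cup\{\infty\}$. One construction covers all $S$, and the masas are told apart by the trace of a single projection. In an independent section we show that Mukherjee's criterion for the left-right-measure to be of product class needs a support hypothesis, and we prove it in a few lines under that hypothesis.
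\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Every von Neumann algebra in this paper has separable predual. The finite algebras in which we work carry a fixed faithful normal tracial state $\tau$, and their isomorphisms are understood to preserve it. A maximal abelian self-adjoint subalgebra (masa) $A$ of a $\mathrm{II}_1$ factor $\M$ is \emph{singular}, in the terminology of Dixmier \cite{Di}, if every unitary $u\in\M$ with $uAu^*=A$ lies in $A$. Two masas are \emph{conjugate} if an automorphism of $\M$ carries one onto the other. The classical tool for separating conjugacy classes is the invariant $Puk(A)$ of Puk\'anszky \cite{Pu}, a subset of $\N_\infty=\{1,2,\dots\}\cup\{\infty\}$.

Dykema, Sinclair and Smith \cite{DSS} realized every subset containing $\infty$ as the invariant of a singular masa in the free group factors. They also found non conjugate pairs with invariant $\{n,\infty\}$. Mukherjee \cite[Thm.~5.4]{Mu} then showed that each such value is taken uncountably often. This is the theorem we reprove.

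\begin{thm}\label{main}
Let $S\subseteq\N$, possibly empty, let $2\leq k\leq\infty$, and let $\Gamma$ be a countable discrete group. Then $L(\F_k*\Gamma)$ contains pairwise non conjugate singular masas $A_t$, $0<t<1$, with $Puk(A_t)=S\cup\{\infty\}$.
\end{thm}

The proof in \cite{Mu} distinguishes six cases according to $S$. It uses a Tauer masa of Sinclair and White \cite{SW}, whose left-right-measure is shown to be singular by means of centralizing sequences. It also uses tensor and free product formulas for the measure-multiplicity invariant, and disintegration of measures. For $S=\{1\}$, Cameron, Fang and Mukherjee \cite{CFM} later obtained mixing examples from ergodic theory.

Like \cite{DSS,Mu}, we place the masa $A$ in a direct sum $Q$ of hyperfinite algebras and take a free product. The idea of varying the weights of the trace on $Q$ comes from \cite{Mu}. The simplification is to give $Q$ a \emph{diffuse center}, by tensoring with $L(\Z)$. A central Haar unitary $v\in A$ then has relative commutant exactly $Q$, by an observation of Popa \cite{Po1}. This has two consequences. The projection onto $L^2(Q)$ belongs to the algebra generated by the left and right actions of $A$, so the free product does not disturb the multiplicities inside $Q$. Moreover, a conjugacy of masas must preserve $Q$, so the trace of its abelian summand is an invariant. No Tauer masa or left-right-measure enters the proof. The one substantial result quoted is Thm.~\ref{dykema} below, which identifies the ambient factor, says nothing about masas, and is also used in \cite{DSS,Mu}.

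The rest of this section collects the background. In \S2 we describe the groups we need, and in \S3 we prove Thm.~\ref{main}. Finally \S4, which is independent of \S\S2--3, treats the other principal result of \cite{Mu}, its criterion for the product class.

Let $J$ be the conjugation $x\mapsto x^*$ on $L^2(\M)$. For a subalgebra $B\subset\M$, write $e_B$ for the projection onto $L^2(B)$ and $\E_B$ for the trace preserving conditional expectation. For a masa $A$ put $\A=(A\cup JAJ)''$. This abelian algebra contains $e_A$ \cite{Po2}.

\begin{defn}[\cite{Pu}]
$Puk(A)$ is the set of $n\in\N_\infty$ for which $\A'(1-e_A)$ has a nonzero summand of type $\mathrm{I}_n$.
\end{defn}

\begin{thm}[Dykema {\cite[\S4]{Dy}}]\label{dykema}
If $Q$ is a diffuse hyperfinite von Neumann algebra with a faithful normal tracial state, then $Q*L(\Z)\cong L(\F_2)$.
\end{thm}

Let $\M=Q*N$ with $Q,N$ diffuse, and write $Q^\circ=L^2(Q)\ominus\C1$ and $N^\circ=L^2(N)\ominus\C1$. A reduced word containing a letter from $N$ consists of an optional letter from $Q$, a word beginning and ending in $N$, and another optional letter from $Q$. Hence
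\begin{equation}\label{free}
L^2(\M)\ominus L^2(Q)\cong L^2(Q)\otimes\K\otimes L^2(Q),\qquad
\K=\bigoplus_{m\geq0}N^\circ\otimes(Q^\circ\otimes N^\circ)^{\otimes m}.
\end{equation}
Here $Q$ acts from the left on the first leg and from the right on the last, and $\K$ is infinite dimensional (cf.\ \cite[Lemma 3.1]{DSS}).

A unitary $u\in Q$ is a \emph{Haar unitary} if $\tau(u^j)=0$ for $j\neq0$. Its powers are orthonormal, so they tend to $0$ in the weak operator topology on $L^2(Q)$.

\begin{lem}\label{fixed}
Let $u_j$ and $w_j$ be unitaries on two Hilbert spaces, with $u_j\to0$ weakly. Then no nonzero vector is fixed by all the operators $u_j\otimes w_j$.
\end{lem}

\begin{proof}
These operators are uniformly bounded and tend weakly to $0$, as one checks on elementary tensors.
\end{proof}

\section{Affine Groups}

The finite multiplicities will come from affine groups of the kind used by Dixmier and Puk\'anszky \cite{Di,Pu}. We take them locally finite, so that their von Neumann algebras are visibly hyperfinite.

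\begin{lem}\label{groups}
For each $n\in\N_\infty$ there is a countable locally finite group $G_n$ with an infinite abelian subgroup $H_n$, such that the left-right action of $H_n\times H_n$ on the complement $G_n\setminus H_n$ is free and has exactly $n$ orbits.
\end{lem}

\begin{proof}
Suppose that $K$ is an increasing union of finite fields and that $H_n\leq K^\times$ is infinite of index $n$. Let $G_n$ be the group of maps $(a,b)\colon x\mapsto ax+b$ with $a\in H_n$, $b\in K$, and identify $H_n$ with the maps having $b=0$. Then $G_n$ is locally finite and $h(a,b)h'=(hah',hb)$. For $b\neq0$ the right side determines $h$ and $h'$, and the orbits correspond to the cosets $H_nb$. It remains to find $K$ and $H_n$.

For finite $n$, choose a prime power $q\equiv1\pmod n$, put $q_j=q^{(n+1)^j}$, and let $K$ be the union of the fields $GF(q_j)$. The homomorphism $x\mapsto x^{(q_j-1)/n}$ maps $GF(q_j)^\times$ onto the group of $n$-th roots of unity, which has order $n$. These homomorphisms extend one another, because
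\[
(q_{j+1}-1)/(q_j-1)=1+q_j+\dots+q_j^{\,n}\equiv1\pmod n.
\]
Let $H_n$ be the kernel of the resulting homomorphism on $K^\times$.

For $n=\infty$, let $K$ be the algebraic closure of $GF(2)$ and let $H_\infty=K_0^\times$, where $K_0=\bigcup_jGF(2^{2^j})$. The field $K_0$ does not contain $GF(8)$. If $y\in K\setminus K_0$, the infinitely many elements $y+c$, $c\in K_0$, lie in distinct cosets of $H_\infty$.
\end{proof}

\section{Singular Masas in the Free Group Factors}

Fix $S,k,\Gamma$ as in Thm.~\ref{main}. Put $T=S\cup\{\infty\}$ and $G_0=H_0=\{1\}$. For $0<t<1$ define
\[
A_t=\bigoplus_{n\in T\cup\{0\}}L(H_n\times\Z)\ \subset\ Q_t=\bigoplus_{n\in T\cup\{0\}}L(G_n\times\Z).
\]
Let $z_n$ be the unit of the $n$-th summand. The trace on $Q_t$ is any convex combination of the canonical traces with all weights positive and $\tau(z_0)=t$. Let $v_t\in A_t$ be the element whose component in each summand is the generator of $\Z$. It is a Haar unitary, and it is central in $Q_t$.

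Each summand $L(G_n)\overline{\otimes}L(\Z)$ is diffuse and hyperfinite, hence so is $Q_t$. By Thm.~\ref{dykema},
\[
Q_t*L(\F_{k-1}*\Gamma)\cong L(\F_2)*L(\F_{k-2}*\Gamma)\cong L(\F_k*\Gamma),
\]
where $\F_0$ is trivial and $\infty-1=\infty-2=\infty$. We fix such an isomorphism for each $t$ and regard $Q_t$ as a subalgebra of the $\mathrm{II}_1$ factor $\M=L(\F_k*\Gamma)$. The index $t$ is dropped when only one value is involved.

As an $A,A$-bimodule,
\begin{equation}\label{decomp}
L^2(\M)\ominus L^2(A)=\h_*\oplus\bigoplus_{n\in T}\h_n,
\end{equation}
where $\h_*=L^2(\M)\ominus L^2(Q)$ is described by Eq.~\eqref{free} and $\h_n=z_n(L^2(Q)\ominus L^2(A))$. By Lemma \ref{groups},
\begin{equation}\label{Hn}
\h_n\cong\ell^2\big((G_n\setminus H_n)\times\Z\big)\cong\ell^2(H_n)\otimes\C^n\otimes\ell^2(H_n)\otimes\ell^2(\Z),
\end{equation}
with $\C^\infty=\ell^2(\N)$. The group $H_n$ acts from the left by translation on the first leg, and from the right by translation on the third. Both actions of $\Z$ are by translation on the fourth leg. The other summands of $A$ act as zero.

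The following lemma is a form of Popa's observation \cite{Po1}; see also \cite[Thm.~2.3]{DSS}.

\begin{lem}\label{absorb}
Let $u,w\in Q$ be unitaries, with $u$ Haar. If $\xi\in L^2(\M)$ and $u\xi=\xi w$, then $\xi\in L^2(Q)$.
\end{lem}

\begin{proof}
The component of $\xi$ in $\h_*$ is fixed by all the maps $\zeta\mapsto u^j\zeta w^{-j}$. By Eq.~\eqref{free} and Lemma \ref{fixed}, it is zero.
\end{proof}

\begin{prop}\label{singular}
$A$ is a singular masa in $\M$.
\end{prop}

\begin{proof}
Let $u\in\M$ be a unitary with $uAu^*=A$. Since $vu=u(u^*vu)$, Lemma \ref{absorb} shows that $u$ has no component in $\h_*$.

Fix $n\in T$ and distinct elements $h_1,h_2,\dots$ of $H_n$. The unitaries $a_j=h_j+(1-z_n)$ and $b_j=u^*a_j^*u$ lie in $A$, and $a_jub_j=u$. So the component of $u$ in $\h_n$ is fixed by all the maps $\zeta\mapsto a_j\zeta b_j$. In Eq.~\eqref{Hn}, $a_j$ acts on the first leg and tends weakly to $0$, while $b_j$ acts on the last two legs. By Lemma \ref{fixed} this component is zero too.

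Thus $u\in A$ by Eq.~\eqref{decomp}. This applies in particular to every unitary of $A'\cap\M$, so $A$ is a masa, and it is singular.
\end{proof}

\begin{prop}\label{puk}
$Puk(A)=T$.
\end{prop}

\begin{proof}
Since $v$ is central in $Q$, Lemma \ref{absorb} gives $L^2(Q)=\{\xi:v\xi v^*=\xi\}$. Hence $e_Q$ is a spectral projection of $vJvJ\in\A$. The projections $1-e_Q$ and $z_n(e_Q-e_A)$ onto the summands of Eq.~\eqref{decomp} therefore belong to $\A$, so they are central in $\A'$. We may thus determine the type on each summand separately.

On $\h_n$, Eq.~\eqref{Hn} shows that $\A$ acts as $n$ copies of $L(H_n\times H_n\times\Z)$ in its regular representation, where this algebra is maximal abelian. The commutant is of type $\mathrm{I}_n$.

On $\h_*$, Eq.~\eqref{free} shows that $\A$ acts as $\mathcal D\otimes1_\K$ for an abelian algebra $\mathcal D$ on $L^2(Q)\otimes L^2(Q)$. The commutant $\mathcal D'\overline{\otimes}\mathbf B(\K)$ is of type $\mathrm{I}_\infty$. Hence $Puk(A)=T\cup\{\infty\}=T$.
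\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
Only non conjugacy remains. Suppose $\theta(A_s)=A_t$ for an automorphism $\theta$ of $\M$. As $\M$ is a factor, $\theta$ preserves $\tau$. So $\theta(v_s)$ is a Haar unitary in $Q_t$, and it commutes with $\theta(Q_s)$. Lemma \ref{absorb} gives $\theta(Q_s)\subset Q_t$. Applying the same argument to $\theta^{-1}$, we get $\theta(Q_s)=Q_t$.

Now $z_0$ is the largest projection $p\in A$ with $pQ\subset A$. Indeed, $z_0Q=z_0A$. Conversely, any such $p$ annihilates each $\h_n$, $n\in T$, on which $z_nA$ acts faithfully from the left; so $pz_n=0$. It follows that $\theta$ takes the projection $z_0$ of $Q_s$ to the projection $z_0$ of $Q_t$. Taking traces gives $s=t$.
\end{proof}

\begin{rem}
Without the factor $\Z$, each $\h_n$ would be a multiple of the coarse bimodule of $L(H_n)$. It would be absorbed by $\h_*$, and the finite multiplicities would be lost. This collapse is pointed out at the end of \cite[\S3]{DSS}.
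\end{rem}

\section{The Product Class}

In this section $A\cong L^\infty(X,\lambda)$ is any masa in a $\mathrm{II}_1$ factor $\M$, where $X$ is a compact metric space and $\lambda$ is the tracial measure. The two actions of $A$ define a projection valued measure on $X\times X$. Its scalar measures $\eta_\xi$, $\xi\in L^2(\M)$, satisfy
\begin{equation}\label{eta}
\int a\otimes b\,d\eta_\xi=\langle a\xi b,\xi\rangle=\tau\big(a\,\E_A(\xi b\xi^*)\big),\qquad a,b\in A.
\end{equation}
The \emph{left-right-measure} $[\eta]$ is the measure class whose null sets are the sets that are null for every $\eta_\xi$ with $\xi\perp L^2(A)$. Consider the following conditions.
\begin{enumerate}
\item[$(i)$] A set $\Sigma\subset\M$ with $\E_A(\Sigma)=\{0\}$ spans a dense subspace of $L^2(\M)\ominus L^2(A)$.
\item[$(ii)$] For some orthonormal basis $\{a_n\}\subset A$ of $L^2(A)$, one has $\sum_n\norm{\E_A(xa_nx^*)}_2^2<\infty$ for all $x\in\Sigma$.
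\item[$(iii)$] There are a Haar unitary generator $u$ of $A$ and a nonzero $\zeta\in L^2(\M)\ominus L^2(A)$ with $\E_A(\zeta u^n\zeta^*)=0$ for all $n\neq0$.
\end{enumerate}

Theorem 2.1 of \cite{Mu} (we refer to the arXiv version) asserts that $(i)$--$(iii)$ imply $[\eta]=[\lambda\otimes\lambda]$. Its proof tacitly uses that $\E_A(\zeta\zeta^*)$ has full support. With that hypothesis added, Plancherel's theorem replaces the disintegration arguments of \cite{Mu}.

\begin{thm}\label{product}
Conditions $(i)$ and $(ii)$ imply $\eta\ll\lambda\otimes\lambda$. If also $(iii)$ holds with $\E_A(\zeta\zeta^*)>0$ almost everywhere, then $[\eta]=[\lambda\otimes\lambda]$.
\end{thm}

\begin{proof}
Use a Haar unitary generator $u$, that of $(iii)$ if it is given, to identify $X$ with the circle. For $x\in\Sigma$, the bounded operator $a\mapsto\E_A(xax^*)$ on $L^2(A)$ is Hilbert--Schmidt by $(ii)$. By Eq.~\eqref{eta}, its matrix entries in the basis $\{u^n\}$ are the Fourier coefficients of $\eta_x$. So $\eta_x$ has a density in $L^2(\lambda\otimes\lambda)$. The spectral projection of a $\lambda\otimes\lambda$-null set therefore annihilates $\Sigma$, and hence all of $L^2(\M)\ominus L^2(A)$. Finally, Eq.~\eqref{eta} and $(iii)$ show that $\eta_\zeta$ has the same Fourier coefficients as $(\E_A(\zeta\zeta^*)\lambda)\otimes\lambda$, so the two measures are equal.
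\end{proof}

The added hypothesis cannot be dropped. The next result also answers the question, raised in \cite[\S2]{Mu}, whether $\eta$ can be absolutely continuous without being of product class. The construction is of Tauer's type \cite{Ta,SW}. The device of using one tensor leg for each pair is taken from White \cite[\S3]{Wh}.

\begin{thm}\label{counter}
The hyperfinite $\mathrm{II}_1$ factor $\mathcal R$ has a masa that satisfies $(i)$--$(iii)$ and has $[\eta]\neq[\lambda\otimes\lambda]$.
\end{thm}

\begin{proof}
Two orthonormal bases of $\C^d$ are \emph{unbiased} if all inner products between them have modulus $d^{-1/2}$. For an odd prime $p$, the space $\C^p$ has $p$ pairwise unbiased bases (cf.\ \cite{Po1}). Indeed, by Gauss sums one may take as $a$-th basis the vectors $(p^{-1/2}e^{2\pi i(ar^2+br)/p})_{r\in\Z/p}$, $b\in\Z/p$.

We construct finite dimensional Hilbert spaces $V_n$ with orthonormal bases $X_n$. Each unordered pair of distinct elements of $X_n$ will be labeled \emph{good} or \emph{bad}. Start with $V_1=\C^3$ and $X_1=\{x_1,x_2,x_3\}$, the only bad pair being $\{x_1,x_2\}$.

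Given stage $n$, choose a prime $p_n\geq\abs{X_n}$, and let $W_n$ be a tensor product of copies of $\C^{p_n}$, one for each bad pair. In the leg belonging to a bad pair $c$, assign to every $x\in X_n$ one of the $p_n$ bases above. Do this so that distinct $x,y$ receive the same basis exactly when $\{x,y\}=c$. Let $D_x$ be the resulting product basis of $W_n$. If $\{x,y\}$ is good, then $D_x$ and $D_y$ are unbiased. If it is bad, then a proportion $1-1/p_n$ of the pairs in $D_x\times D_y$ are orthogonal. Put
\[
V_{n+1}=V_n\otimes W_n,\qquad X_{n+1}=\{x\otimes d:x\in X_n,\ d\in D_x\}.
\]
Label $\{x\otimes d,\,y\otimes d'\}$ bad exactly when $\{x,y\}$ is bad and $d\perp d'$. Bad pairs exist at every stage, so $p_n\geq\abs{X_n}\geq3^n$.

Let $\mathcal R$ be the tracial closure of $\bigcup_n\mathbf B(V_n)$. Let $f_{xy}$, $x,y\in X_n$, be the matrix units, and let $A$ be generated by all the $f_{xx}$. Then $A=L^\infty(X,\lambda)$ with $X=\varprojlim X_n$, and $f_{xx}$ is the indicator of a cylinder $[x]$ of measure $1/\abs{X_n}$. The $f_{xy}$ with $x\neq y$ are orthogonal to $A'\cap\mathcal R$, and together with $A$ they span a dense subspace of $L^2(\mathcal R)$. So $A$ is a masa.

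For distinct $x,y\in X_n$, the expansion
\begin{equation}\label{expand}
f_{xy}=\sum_{d\in D_x,\ d'\in D_y}\langle d',d\rangle\,f_{x\otimes d,\,y\otimes d'}
\end{equation}
has nonzero coefficients only at good pairs. Hence $\Sigma=\{f_{xy}:\{x,y\}\text{ good}\}$ satisfies $(i)$.

If $\{x,y\}\subset X_n$ is good, so are all pairs descending from it. Iterating Eq.~\eqref{expand} gives $\norm{f_{x'x'}f_{xy}f_{y'y'}}_2^2=\abs{X_n}/\abs{X_m}^2$ whenever $x',y'\in X_m$ descend from $x,y$ respectively. That is,
\begin{equation}\label{flat}
\eta_{f_{xy}}=\abs{X_n}\,(\lambda\otimes\lambda)|_{[x]\times[y]}.
\end{equation}
By Eq.~\eqref{eta}, the operator $a\mapsto\E_A(f_{xy}af_{xy}^*)$ has rank one, so $(ii)$ holds.

Next, split the off-diagonal part of $[x_3]\times X$ according to the first level $n$ at which the two coordinates differ. This writes it as a disjoint union of rectangles $[x]\times[y]$ with $x,y\in X_n$. All these pairs are good, since bad pairs descend from $\{x_1,x_2\}$. Let $\zeta$ be the orthogonal sum of the corresponding vectors $\abs{X_n}^{-1/2}f_{xy}$. By Eq.~\eqref{flat}, $\eta_\zeta=(\lambda|_{[x_3]})\otimes\lambda$. Thus $\E_A(\zeta a\zeta^*)=\tau(a)f_{x_3x_3}$ for $a\in A$, and $(iii)$ holds.

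Finally, let $Z\subset X\times X$ be the set of points that lie over a bad pair at every level. Then
\[
(\lambda\otimes\lambda)(Z)=\frac29\prod_{n\geq1}\Big(1-\frac1{p_n}\Big)>0.
\]
By Eq.~\eqref{flat}, the spectral projection of $Z$ annihilates $\Sigma$. Therefore $\eta(Z)=0$.
\end{proof}

\end{document}
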